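# Optimal stability for the fractional Serrin and parallel surface problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the optimal stability exponent equals 1 in both the semilinear fractional Serrin problem and the fractional parallel surface problem. The best exponents known before were smaller than 1/(1+s). We also show that the linear estimate survives when the Lipschitz seminorm of the overdetermined datum is replaced by its oscillation. For Serrin's problem this holds in $C^{1,\alpha}$ sets, and the proof uses no corner lemma.

## 1. Introduction

Let $n\ge2$, $s\in(0,1)$ and
$$\mathcal Lu(x)=(-\Delta)^su(x)=c_{n,s}\,\mathrm{P.V.}\!\int\frac{u(x)-u(z)}{|x-z|^{n+2s}}\,dz .$$
Let $\Omega\subset\mathbb R^n$ be bounded and open, not necessarily connected, and let $f$ be locally Lipschitz. Throughout, $u\in H^s(\mathbb R^n)\cap C(\mathbb R^n)$ is a weak solution of
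$$\mathcal Lu=f(u),\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{in }\Omega^c .$$
Bounded weak solutions are continuous when $\Omega$ is $C^1$. Nontrivial nonnegative solutions are positive when $f(0)\ge0$.

Write $D=\operatorname{diam}\Omega$, $d(x)=\operatorname{dist}(x,\Omega^c)$, $M=\int u$ and $b=M^{-1}\int xu\,dx$. Let $L$ be a Lipschitz constant of $f$ on $[0,\max u]$. We modify $f$ outside this interval so that it is $L$-Lipschitz on $\mathbb R$.

The fractional normal derivative is, up to sign, $\psi=(u/d^s)|_{\partial\Omega}$. We write $[\,\cdot\,]_\Gamma$ for the Lipschitz seminorm on a set $\Gamma$, and
$$\rho(\Omega)=\inf\{\rho_e-\rho_i:\ B_{\rho_i}(x)\subset\Omega\subset B_{\rho_e}(x),\ x\in\Omega\}.$$

The letter $\nu$ denotes the **inner** unit normal. We say that $\Omega$ has *interior balls of radius $r$* if $B_r(p+r\nu(p))\subset\Omega$ for all $p\in\partial\Omega$.

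A $C^{1,\alpha}$ set has *character* $(\alpha,r_0,D)$ if, in suitable coordinates centred at any boundary point, it coincides in $B_{r_0}$ with the epigraph of a function $g$ satisfying $\nabla g(0)=0$ and $[\nabla g]_{C^\alpha}\le r_0^{-\alpha}$. Without loss of generality $0<\alpha<s$.

### Previous results

Fall and Jarohs [FJ] extended Serrin's symmetry theorem [S] to this setting. The best stability results known to me are those of Dipierro, Poggesi, Thompson and Valdinoci, which are the main theorems of Part I of the thesis [T]. Both assume $f(0)\ge0$.

* **Serrin's problem** ([D2]; [T, Ch. 4]). If $\Omega$ is $C^2$ and $u/d^s$ is $C^1$ up to the boundary, then $\rho(\Omega)\le C[\psi]_{\partial\Omega}^{1/(s+2)}$.
* **Parallel surfaces** ([D1]; [T, Ch. 3]; [CDPPV] for $f\equiv1$). If $\Omega=G+B_R$ with $G$ and $\Omega$ of class $C^1$, then $\rho(\Omega)\le C[u]_{\partial G}^{1/(s+2)}$.

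For uniformly $C^q$ boundaries, $q>1$, these works improve the exponent to $q/(1+q(s+1))$, which is less than $1/(1+s)$. The optimal exponent is posed as an open problem in [D1, T], where it is conjectured to be 1 for parallel surfaces. The recent note [D3] improves the underlying maximum principle but not the exponent.

### New results

**Theorem 1 (Serrin's problem).** Let $\Omega$ be $C^{1,\alpha}$. Suppose that $\psi\not\equiv0$ and $\|f(u)\|_{L^\infty(\Omega)}\le N\max\psi$. Then
$$\rho(\Omega)\le C\,\frac{\max\psi-\min\psi}{\max\psi},$$
where $C$ depends only on $n,s,L,N$ and the character of $\Omega$.

If $f(0)\ge0$, the two hypotheses on $\psi$ hold automatically, and
$$\rho(\Omega)\le C\,\frac{\operatorname{osc}_{\partial\Omega}\psi}{f(0)+M},$$
with $C$ depending only on $n,s,L$ and the character.

In particular, rigidity holds in $C^{1,\alpha}$ sets. The hypothesis $u/d^s\in C^1$, required by the corner-lemma proof (see the discussion in [D2]), is not needed.

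The next theorem gives exponent 1 under the hypotheses of [D1, D2], with explicit dependence on the data and no sign condition on $f(0)$.

**Theorem 2 (Lipschitz deficits).** There is $C(n,s)$ such that the following holds with $\Theta(r)=C(n,s)(1+Lr^{2s})D^{n+2s+2}/M$. Assume one of the following.

**(a)** $\Omega$ is $C^2$ with interior balls of radius $r$, and $u/d^s$ is $C^1$ up to the boundary near $\partial\Omega$. Put $\eta=\Theta(r)r^{-s}[\psi]_{\partial\Omega}$.

**(b)** $\Omega=G+B_R$ with $G$ open and $C^1$. Put $\eta=\Theta(R)R^{-2s}[u]_{\partial G}$.

Then
$$\rho(\Omega)\le4\eta,\qquad \big||x-b|^2-|y-b|^2\big|\le2\eta|x-y|\quad\text{for }x,y\in\partial\Omega .$$

The second inequality is a $C^1$ estimate: every normal line of $\partial\Omega$ passes within distance $\eta$ of $b$. Part (b) proves the conjecture of [D1, T].

**Theorem 3 (parallel surfaces).** Let $\Omega$ be $C^{1,\alpha}$ with interior balls of radius $r$. Let $0<R<r$, $G=\{d>R\}$ and $f(0)\ge0$. Then $\Omega=G+B_R$ and
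$$\rho(\Omega)\le C M^{-1}\operatorname{osc}_{\partial G}u ,$$
where $C$ depends only on $n,s,L,r,R$ and the character.

**Sharpness.** Let $\Omega=\{P>0\}$, where $P=1-a^{-2}x_1^2-x_2^2-\dots-x_n^2$, $a=1+h$ and $h\downarrow0$. For $f\equiv1$ the solution is $u=\gamma_hP_+^s$, with $\gamma_h\to\gamma_0>0$ [AJS]. Here $\rho(\Omega)=h$ and
$$\psi=\gamma_h|\nabla P|^s=2^s\gamma_h\big(1-(a^{-2}-a^{-4})x_1^2\big)^{s/2}.$$
So $[\psi]_{\partial\Omega}$ and $\operatorname{osc}\psi$ are $O(h)$. For $R=1/2$, also $[u]_{\partial G}=O(h)$ [D1], and hence $\operatorname{osc}_{\partial G}u=O(h)$. Thus in none of the three theorems can the linear modulus be replaced by a modulus $o(t)$. We make no claim of uniformity as $s\to1$.

### Ideas

Earlier proofs followed [CFMN] and estimated the measure of the symmetric difference between $\Omega$ and its reflection, which loses in the exponent. We use instead the exact first-moment identity (1) below. It quantifies the familiar fact that moving planes cannot pass the centre of mass (cf. [BMS]).

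For the oscillation estimates, we compare $u$ with the reflection of a slightly contracted strict subsolution, in the spirit of Caffarelli's perturbations of free boundaries [C]. The gap between $u$ and this subsolution excludes contact near the plane, and the first moment excludes it away from the plane. As in [CLL], we evaluate $\mathcal L$ directly at contact points.

## 2. Tools

Write $\Delta_hg(x)=2g(x)-g(x+h)-g(x-h)$. We use the following known facts.

**(F1)** [RS2] If $\Omega$ is $C^{1,\alpha}$, then
$$\|u\|_{C^s(\mathbb R^n)}+\|u/d^s\|_{C^\alpha(\overline\Omega)}\le C\|\mathcal Lu\|_{L^\infty(\Omega)},$$
with $C$ depending on $n,s$ and the character.

**(F2)** [RS1, §2] Let $\mathcal Lz=g$ in $B_\varrho$, let $\varrho'<\varrho$, and put $T=\int|z(y)|(1+|y|)^{-n-2s}dy$. Then
$$\|z\|_{C^s(B_{\varrho'})}\le C\big(T+\|z\|_{L^\infty(B_\varrho)}+\|g\|_{L^\infty(B_\varrho)}\big).$$
If $\theta\in(0,1)$ and $\theta+2s\notin\mathbb N$, then
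$$\|z\|_{C^{\theta+2s}(B_{\varrho'})}\le C\big(T+\|z\|_{C^\theta(B_\varrho)}+\|g\|_{C^\theta(B_\varrho)}\big).$$
Iterating, with $\theta=1-s$ in the last step, gives $u\in C^{1,s}_{\rm loc}(\Omega)$. Since $1+s>2s$, the equation holds pointwise.

**(F3)** [G; RS1, §3] We have $\mathcal L(r^2-|x-a|^2)_+^s=\kappa_n$ in $B_r(a)$, where $\kappa_n>0$ depends only on $n,s$. Also, $x_+^s$ is $s$-harmonic on $(0,\infty)$. By polar coordinates, the latter gives
$$\int\Delta_h(\ell^s)(x)\,j(h)\,dh=0$$
whenever $\ell$ is the positive part of an affine function, $\ell(x)>0$, and $j$ is homogeneous of degree $-n-2s$ and bounded on the unit sphere.

**(F4)** (Bochner's relation; [DKTV], [T, Ch. 7].) Let $\phi$ be bounded and compactly supported on $\{x_1>0\}$, and smooth near a point $x=(x_1,x')$ with $x_1>0$. Let $\varphi$ be the odd extension of $x_1\phi$, and put $\tilde\phi(\xi,y')=\phi(|\xi|,y')$ on $\mathbb R^3\times\mathbb R^{n-1}$. Then
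$$\mathcal L\varphi(x)=x_1\,(-\Delta)^s_{\mathbb R^{n+2}}\tilde\phi(x_1,0,0,x').$$

For a unit vector $e$ and $\lambda\in\mathbb R$, put
$$t(x)=\lambda-x\cdot e,\qquad H=\{t>0\},\qquad Qx=Q_\lambda x=x+2t(x)e .$$
For a bounded open set $E$, let $\lambda_e(E)$ be the infimum of those $\lambda_0$ such that $Q_\lambda y\in E$ whenever $y\in E$ and $y\cdot e>\lambda>\lambda_0$.

**(F5)** [Fr, §5.2] If $E$ is $C^1$, then at $\lambda=\lambda_e(E)$ one of the following holds.

* (I) There is $p\in H\cap\partial E\cap\partial(QE)$ at which $E$ and $QE$ have the same inner normal.
* (II) There is $p\in\partial H\cap\partial E$ at which $e$ is tangent to $\partial E$.

**From now on we translate so that $b=0$.** Since $t\circ Q=-t$,
$$\int_Ht\,(u-u\circ Q)=\int_{\mathbb R^n}t\,u=M\lambda. \tag{1}$$
Set $k=2(n+2s)c_{n,s}D^{-n-2s-2}$.

**Lemma 4.** Let $g\in C(\mathbb R^n)$ vanish outside $\Omega\cup Q\Omega$, and put $\sigma=g+g\circ Q$. Let $x\in H$ with $x,Qx\in\Omega$. Suppose that $\mathcal Lg(x)$ exists and that $g\ge g(x)=-\mu$ in $H$, where $\mu\ge0$. Then
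$$-\mathcal Lg(x)\ge k\,t(x)\int_Ht\,g+c_{n,s}\int_{H^c}\frac{2\mu+\sigma(z)}{|x-z|^{n+2s}}\,dz .$$

*Proof.* On $H^c$ write $g+\mu=2\mu+\sigma-(g\circ Q+\mu)$. This gives
$$-\frac{\mathcal Lg(x)}{c_{n,s}}=\int_H(g+\mu)\Big(\frac1{|x-z|^{n+2s}}-\frac1{|x-Qz|^{n+2s}}\Big)dz+\int_{H^c}\frac{2\mu+\sigma}{|x-z|^{n+2s}}\,dz .$$
Since $|x-Qz|^2=|x-z|^2+4t(x)t(z)$, the difference of kernels is at least $2(n+2s)t(x)t(z)|x-Qz|^{-n-2s-2}$.

The first integrand is therefore nonnegative, and we may restrict that integral to $H\cap(\Omega\cup Q\Omega)$. There $|x-Qz|=|Qx-z|\le D$. Insert this bound, and then use $g+\mu\ge g$. ∎

**Lemma 5.** Let $E\subset\mathbb R^n$ and $\eta\ge0$. Suppose that, for every $e$, we have $Q_\lambda y\in\Omega$ whenever $y\in E$ and $y\cdot e>\lambda>\eta$. Then
$$|y|^2-|x|^2\le2\eta|x-y|\qquad\text{for }y\in\overline E,\ x\notin\Omega .$$
If moreover every point of $\Omega$ is within distance $m$ of $E$, then $\rho(\Omega)\le4\eta+2m$.

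*Proof.* Let $y\in E$ and $x\notin\Omega$ be distinct. Take $e=(y-x)/|y-x|$ and $\lambda=(|y|^2-|x|^2)/(2|x-y|)$. Then $y\cdot e>\lambda$ and $Q_\lambda y=x$, so $\lambda\le\eta$. This proves the inequality, which implies $|y|\le|x|+2\eta$.

Hence $\sup_\Omega|z|\le d(0)+2\eta+m$. If $0\in\Omega$, then $\rho(\Omega)\le2\eta+m$. Otherwise $d(0)=0$ and $\rho(\Omega)\le D\le4\eta+2m$. ∎

The next lemma is standard (cf. [D1]).

**Lemma 6.** If $f(0)\ge0$ and $B_r(a)\subset\Omega$, then
$$\|f(u)\|_\infty\le C(f(0)+M),\qquad u(x)\ge c\,(f(0)+M)(r^2-|x-a|^2)_+^s,$$
where $c,C>0$ depend only on $n,s,L,D$.

*Proof.* Evaluate the equation at a maximum point and keep only the part of the integral at distance greater than $\varrho$. This gives
$$f(0)+L\max u\ge c\varrho^{-2s}\max u-c_{n,s}\varrho^{-n-2s}M.$$
Choosing $c\varrho^{-2s}=L+1$ proves the first bound.

Let $\phi=(r^2-|\cdot-a|^2)_+^s$ and $\tau>0$. If $u-\tau\phi$ has a negative minimum at $x$, then $x\in B_r(a)$ and
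$$f(0)-L\tau r^{2s}-\tau\kappa_n\le\mathcal L(u-\tau\phi)(x)\le-c_{n,s}D^{-n-2s}\Big(M-\tau\int\phi\Big).$$
As $r\le D$, this forces $\tau\ge c(f(0)+M)$, which proves the second bound. ∎

## 3. Proof of Theorem 2

**Lemma 7.** If $\lambda>0$ and $\lambda\ge\lambda_e(\Omega)$, then $v:=u-u\circ Q\ge0$ in $H$.

*Proof.* The function $\mu(\lambda)=-\min_{\overline H}v\ge0$ is continuous and vanishes for large $\lambda$. Suppose that $\lambda>\max\{\lambda_e(\Omega),0\}$ and $\mu>0$. At a minimum point $x\in H$ we have $u(Qx)>0$. So $Qx\in\Omega$, and therefore $x\in\Omega$. Lemma 4 and (1) give
$$L\mu\ge k\,t(x)M\lambda+c\,\mu\,t(x)^{-2s}.$$
The last term bounds $t(x)$ from below. The first then gives $\mu\ge c'\lambda$, with $c'>0$ independent of $\lambda$. By continuity, $\mu$ vanishes on the whole stated range. ∎

The next lemma is a variant of the maximum principles of [D2, D3]. Those involve the moment of $v$ only over a set disjoint from the ball. We need the moment over all of $H$, in order to use (1).

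**Lemma 8.** Let $\lambda>0$ and $v=u-u\circ Q\ge0$ in $H$. Let $a\in\overline H$ and $B_r(a)\cup B_r(Qa)\subset\Omega$. Then
$$v(x)\ge\tau\,t(x)(r^2-|x-a|^2)_+^s\quad\text{in }H,\qquad\tau=\frac{c(n,s)\,M\lambda}{(1+Lr^{2s})D^{n+2s+2}} .$$

*Proof.* Let $\phi=(r^2-|\cdot-a|^2)^s_+$, and let $\varphi$ be the odd extension of $t\phi$ from $H$. We claim that
$$\mathcal L\varphi\le\kappa_{n+2}\,t\quad\text{in }H\cap B_r(a).$$
Use coordinates in which $t=x_1$. Since $a_1\ge0$, we have $\big||\xi|-a_1\big|\le|\xi-(a_1,0,0)|$. So the lift $\tilde\phi$ of (F4) lies above $(r^2-|\cdot-(a_1,0,0,a')|^2)_+^s$ on $\mathbb R^{n+2}$, and the two functions agree at $(x_1,0,0,x')$. The claim follows from (F3) and (F4).

Suppose that $g=v-\tau\varphi$ has a negative minimum over $\overline H$ at $x$. Then $x\in H\cap B_r(a)$ and $0\le v(x)\le\tau r^{2s}t(x)$. Lemma 4 and (1) give
$$\tau(Lr^{2s}+\kappa_{n+2})\,t(x)\ge-\mathcal Lg(x)\ge k\,t(x)\Big(M\lambda-\tau\int_Ht^2\phi\Big).$$
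Since $|t|\le D$ on $B_r(a)$ and $r\le D$, we have $k\int_Ht^2\phi\le C(n,s)$. This is a contradiction if $c(n,s)$ is small. ∎

**Proof of Theorem 2.** Let $E=\Omega$ in case (a) and $E=G$ in case (b).

In case (b) we have $\lambda_e(\Omega)\le\lambda_e(G)$. Indeed, let $y\cdot e>\lambda>\lambda_e(G)$ and $|y-z|<R$ with $z\in G$. If $z\cdot e>\lambda$, then $Qz\in G$ and $|Qy-Qz|<R$. Otherwise $|Qy-z|\le|y-z|<R$. Either way $Qy\in\Omega$.

By Lemma 5 applied to $\Omega$ with $m=0$, it suffices to prove $\lambda:=\lambda_e(E)\le\eta$ for every $e$. We may assume $\lambda>0$, so $v\ge0$ in $H$ by Lemma 7. Let $p$ be given by (F5).

*Case (b).* Apply Lemma 8 with $a=p$ and radius $R$. In alternative (I),
$$\tau t(p)R^{2s}\le u(p)-u(Qp)\le2t(p)[u]_{\partial G}.$$
In alternative (II), evaluate at $p-he$, divide by $h$ and let $h\downarrow0$. This gives $\tau R^{2s}\le-2\partial_eu(p)\le2[u]_{\partial G}$. In both alternatives $\lambda\le\eta$.

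*Case (a).* Let $\nu=\nu(p)$ and $a=p+r\nu$.

In alternative (I), $Qa=Qp+r\nu(Qp)$, so both balls lie in $\Omega$. Moreover $|Qp-a|\ge r=|p-a|$, so $a\in\overline H$. Apply Lemma 8 at $p+h\nu$, divide by $h^s$ and let $h\downarrow0$:
$$\tau t(p)(2r)^s\le\psi(p)-\psi(Qp)\le2t(p)[\psi]_{\partial\Omega}.$$

In alternative (II), $a=Qa$, and we use the expansion of [FJ, D2]. Let $x=p+h(\nu-e)$, so that $Qx=p+h(\nu+e)$. The signed distance is $C^2$ near $p$, with gradient $\nu$ at $p$, and its Hessian at $p$ annihilates $\nu$. Hence $d(x)=h+O(h^2)$ and $d(x)-d(Qx)=o(h^2)$. Lemma 8 then gives
$$\tau h(2rh-2h^2)^s\le v(x)=-2h^{1+s}\,\partial_e(u/d^s)(p)+o(h^{1+s}).$$
Since $e$ is tangent at $p$, the derivative is bounded by $[\psi]_{\partial\Omega}$.

In both alternatives $\tau(2r)^s\le2[\psi]_{\partial\Omega}$, which gives $\lambda\le\eta$. ∎

## 4. A strict subsolution

**Proposition 9.** Let $\Omega$ be $C^{1,\alpha}$, and suppose $\psi\ge1$ and $|f(u)|\le N$. Fix $\delta>0$ and put $\gamma=\alpha/2$. There are positive constants $m_0,c_0,A,\Lambda,S$, depending only on $n,s,L,N,\delta$ and the character, with the following property.

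For every $0<m\le m_0$ there is a diffeomorphism $\Psi$ of $\mathbb R^n$ with $|\Psi-\mathrm{id}|\le m$. With $U=\Psi(\Omega)$, there is $w\in C(\mathbb R^n)\cap C^{1,s}_{\rm loc}(U)$, vanishing outside $U$, such that:

* **(i)** $d\ge m/4$ on $\overline U$, and $|U\cap B_\varrho(y)|\ge c_0\varrho^n$ for $y\in U$ and $0<\varrho\le D$;
* **(ii)** $w\le u-m$ on $\overline U$;
* **(iii)** $\mathcal Lw\le f(w)+Am$ in $U$;
* **(iv)** $\limsup_{y'\to y}w(y')/|y'-y|^s>1+m$ for every $y\in\partial U$;
* **(v)** $w=u-m(S-\Lambda u-u^{1+\gamma})$ on $\{d\ge\delta\}$.

*Proof.* Constants depend only on the listed data, and $m_0$ is decreased when necessary. Put $\beta=s\alpha<s$.

**Step 1. Expansion of $u$.** Fix $x\in\Omega$ and a nearest boundary point $p$. Put
$$\nu=\nu(p),\qquad\ell(y)=((y-p)\cdot\nu)_+,\qquad Z=u-\psi(p)\ell^s.$$
We have $|d(y)-\ell(y)|\le C|y-p|^{1+\alpha}$ for all $y$. Near $p$ this follows from the graph representation, and far from $p$ it holds because both terms are at most $|y-p|$. Together with (F1), this gives
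$$|Z(y)|\le C|y-p|^{s+\beta}\quad\text{on }\mathbb R^n.$$

Write $d=d(x)$ and $Z_*(z)=d^{-s-\beta}Z(x+dz)$. Then $|Z_*(z)|\le C(1+|z|)^{s+\beta}$, so the quantity $T$ in (F2) is bounded. By (F3),
$$\mathcal LZ_*=d^{s-\beta}f\big(d^s\psi(p)(1+z\cdot\nu)^s+d^{s+\beta}Z_*\big)\quad\text{in }B_1.$$
The right-hand side is bounded by $C$. For $\theta<1$ and $\varrho\le3/4$, its $C^\theta(B_\varrho)$ norm is at most $C(1+\|Z_*\|_{C^\theta(B_\varrho)})$. Finitely many applications of (F2) give $\|Z_*\|_{C^{1,s}(B_{1/2})}\le C$. Scaling back,
$$|\nabla u(x)-s\psi(p)d^{s-1}\nu|\le Cd^{s-1+\beta},\qquad\int\frac{|\Delta_hZ(x)|}{|h|^{n+2s}}\,dh\le Cd^{\beta-s}. \tag{2}$$

**Step 2. The deformation.** Average the inner normals with a sufficiently fine partition of unity. This gives $X\in C_c^\infty(\mathbb R^n;\mathbb R^n)$ with
$$|X|\le1,\qquad\|X\|_{C^2}\le C,\qquad X\cdot\nu\ge\tfrac34\ \text{on }\partial\Omega,\qquad X=0\ \text{on }\{d\ge\delta\}.$$
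By the graph representation, (F1), (2) and $\psi\ge1$, there is $d_0>0$ such that
$$d(x+\tau X(x))\ge\tau/4\qquad(x\in\overline\Omega,\ 0<\tau\le d_0), \tag{3}$$
$$u(y)\ge\tfrac12d(y)^s,\quad X(x)\cdot\nabla u(y)\ge\tfrac s4d(y)^{s-1}\qquad(0<d(y)\le2d_0,\ |x-y|\le d_0). \tag{4}$$

Let $\Psi=\mathrm{id}+mX$, where $m\le d_0/2$ and $m\|\nabla X\|_\infty\le1/2$. This is a diffeomorphism with bi-Lipschitz constant at most 2. Property (i) follows from (3) and the density estimate for $\Omega$.

If $d(x)\le d_0$, we integrate (4) along the segment from $x$ to $\Psi x$, which is allowed by (3). If $d(x)>d_0$, then (2) gives $|u(\Psi x)-u(x)|\le Cm$. In both cases,
$$u(\Psi x)-u(x)\ge m\big(\tfrac s4(d(x)+m)^{s-1}-C_1\big)\qquad(x\in\overline\Omega). \tag{5}$$

**Step 3. The transported equation.** Let $\tilde u=u\circ\Psi^{-1}$. We claim that
$$|\mathcal L\tilde u(\Psi x)-f(u(x))|\le Cm\,d(x)^{\beta-s}\qquad(x\in\Omega). \tag{6}$$
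Let $J=\det\nabla\Psi$. Changing variables,
$$\mathcal L\tilde u(\Psi x)=c_{n,s}\lim_{\epsilon\to0}\int_{|\Psi(x+h)-\Psi x|>\epsilon}\frac{(u(x)-u(x+h))\,J(x+h)}{|\Psi(x+h)-\Psi x|^{n+2s}}\,dh .$$
The kernel differs from $j(h)=J(x)|\nabla\Psi(x)h|^{-n-2s}$ by at most $Cm\min\{|h|,1\}|h|^{-n-2s}$. Since $u\in C^s(\mathbb R^n)$ and $1+s>2s$, replacing the kernel by $j$ costs at most $Cm$.

Next replace the region of integration by the symmetric set $\{|\nabla\Psi(x)h|>\epsilon\}$. For fixed $x$, the two regions differ by a set of measure $O(\epsilon^{n+1})$, on which the integrand is $O(\epsilon^{1-n-2s})$. So the limit is unchanged. As $j$ is even,
$$\mathcal L\tilde u(\Psi x)-\mathcal Lu(x)=\frac{c_{n,s}}2\int\Delta_hu(x)\big(j(h)-|h|^{-n-2s}\big)\,dh+O(m).$$
The last kernel is homogeneous of degree $-n-2s$ and bounded by $Cm|h|^{-n-2s}$. By (F3) we may replace $u$ by $Z$ in this integral. Then (2) proves (6).

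**Step 4. Definition of $w$.** Put
$$\Lambda=\|\nabla X\|_\infty+2,\qquad S=1+C_1+C_2,$$
where $C_2$ is an upper bound for $\Lambda u+u^{1+\gamma}$, provided by (F1). Choose $0<d_1\le\delta/2$ with $\frac s4(4d_1)^{s-1}\ge S$.

Take a smooth $\chi$ with $0\le\chi\le1$ and $\|\chi\|_{C^2}\le C$, equal to 0 on $\{d\le d_1\}$ and to 1 on $\{d\ge2d_1\}$. For $m<d_1$, its support lies in $U$. Define
$$w=(1+\Lambda m)\tilde u+m\tilde u^{1+\gamma}-Sm\chi .$$
This function has the stated regularity, vanishes outside $U$, and satisfies (v).

*Proof of (ii).* By (5), for $x\in\overline\Omega$,
$$(u-w)(\Psi x)\ge m\big(\tfrac s4(d(x)+m)^{s-1}+S\chi(\Psi x)-C_1-C_2\big).$$
If $d(x)\le3d_1$, the first term in the bracket is at least $S$. Otherwise $\chi(\Psi x)=1$. In both cases the bracket is at least 1.

*Proof of (iii).* For $a,a'\ge0$, convexity gives $a^{1+\gamma}-a'^{1+\gamma}\le(1+\gamma)a^\gamma(a-a')$. When $a'=0$, the right side exceeds the left by $\gamma a^{1+\gamma}$. Hence
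$$\mathcal L(\tilde u^{1+\gamma})(\Psi x)\le(1+\gamma)u(x)^\gamma\,\mathcal L\tilde u(\Psi x)-\gamma c_{n,s}u(x)^{1+\gamma}\int_{U^c}\frac{dz}{|\Psi x-z|^{n+2s}} .$$
If $d(x)\le d_0$, the integral is at least $c\,d(x)^{-2s}$, by the exterior density of $\Omega$ and the bi-Lipschitz bound on $\Psi$. Using (4), (6) and $s\gamma=\beta/2$, we obtain
$$\mathcal Lw(\Psi x)\le f(u(x))+m\Big(C\,d(x)^{\beta-s}-c\,d(x)^{\beta/2-s}\mathbf 1_{\{d(x)\le d_0\}}\Big).$$
The bracket is bounded above, because the negative term dominates as $d(x)\to0$. Finally $|w(\Psi x)-u(x)|\le Cm$ and $f$ is Lipschitz, so (iii) follows.

*Proof of (iv).* Let $y=\Psi p$ with $p\in\partial\Omega$, and let $y_h=\Psi(p+h\nu(p))$. For small $h>0$,
$$w(y_h)\ge(1+\Lambda m)(\psi(p)+o(1))h^s,\qquad|y_h-y|\le(1+m\|\nabla X\|_\infty)h .$$
So the upper limit in (iv) is at least $(1+\Lambda m)/(1+m\|\nabla X\|_\infty)$, which exceeds $1+m$. ∎

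## 5. Proof of Theorem 1

**Lemma 10.** Let $\Omega$ be $C^1$ and let $U$ be a nonempty open set with $\overline U\subset\Omega$, satisfying the density bound in (i). Let $w\in C(\mathbb R^n)\cap C^{1,s}_{\rm loc}(U)$ vanish outside $U$ and satisfy (ii) and (iii) for some $m,A>0$.

There is $K$, depending only on $n,s,A,c_0,D$ and a lower bound for $M$, such that for each $e$ one of the following holds.

* **Inclusion.** $Q_\lambda y\in\Omega$ whenever $y\in\overline U$ and $y\cdot e\ge\lambda>Km$.
* **Boundary contact.** There are $\lambda_*$ and $y\in\partial U$ such that $y\cdot e>\lambda_*$, $Q_{\lambda_*}y\in\partial\Omega$, and
$$u(Q_\lambda z)\ge w(z)\qquad\text{whenever }z\cdot e\ge\lambda\ge\lambda_*. \tag{7}$$

*Proof.* Call $\lambda$ *bad* if
$$u(Q_\lambda y)\le\max\{w(y),0\}\quad\text{for some }y\in\overline U\text{ with }y\cdot e\ge\lambda.$$
The set of bad values is closed by compactness. It is bounded above and contains all very negative numbers. Let $\lambda_*$ be its maximum. If $\lambda_*\le Km$, then inclusion holds. So assume $\lambda_*>Km$, with $K$ to be chosen below, and write $Q=Q_{\lambda_*}$.

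Inequality (7) is trivial for $z\notin U$, and follows from (ii) when $z\cdot e=\lambda$. In the remaining case it follows by letting larger parameters decrease to $\lambda$. The same limit shows that $Q$ maps $\overline U\cap\{z\cdot e>\lambda_*\}$ into $\overline\Omega$.

Let $y$ witness that $\lambda_*$ is bad. By (ii) and $\overline U\subset\Omega$, we have $y\cdot e>\lambda_*$. If $y\in\partial U$, then $w(y)=0$, so $u(Qy)=0$ and we have boundary contact.

Suppose instead that $y\in U$. Then $x=Qy$ is interior to $\overline\Omega$, so $x\in\Omega$. Thus $u(x)>0$, and consequently $u(x)=w(y)$. The function $g=u-w\circ Q$ is nonnegative in $H$ and vanishes at $x$. By (iii),
$$-\mathcal Lg(x)=\mathcal Lw(y)-f(u(x))\le Am .$$
Since $u-w\ge m\mathbf 1_U$ on $\mathbb R^n$, identity (1) gives
$$\int_Ht\,g\ge M\lambda_*,\qquad\text{and also}\qquad\sigma=(u-w)+(u-w)\circ Q\ge m\mathbf 1_U .$$
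The ball $B_{t(x)}(y)$ lies in $H^c\cap B_{3t(x)}(x)$, and $t(x)\le D$. Lemma 4 and the density bound therefore yield
$$Am\ge k\,t(x)M\lambda_*+c_1m\,t(x)^{-2s},\qquad c_1=3^{-n-2s}c_0c_{n,s}.$$
The second term forces $t(x)\ge(c_1/A)^{1/(2s)}$. The first then gives $\lambda_*\le Km$ with $K=A(A/c_1)^{1/(2s)}/(kM)$. This is a contradiction. ∎

**Proof of Theorem 1.** Let $\varepsilon=\operatorname{osc}\psi/\max\psi$. Since $\rho(\Omega)\le D$, we may assume that $\varepsilon$ is small.

Replace $u$ by $u/a$ and $f$ by $f(a\,\cdot)/a$, where $a=\min\psi$. This preserves $L$ and gives $1\le\psi\le1+2\varepsilon$ and $|f(u)|\le2N$. By (4), $M\ge c$. Apply Proposition 9 with $\delta=1$ and any $m\in(2\varepsilon,m_0]$.

Suppose that boundary contact occurs in Lemma 10, and put $p=Q_{\lambda_*}y\in\partial\Omega$. As $y'\to y$, (7) and (F1) give
$$w(y')\le u(Q_{\lambda_*}y')\le(\psi(p)+o(1))\,|y'-y|^s .$$
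Since $\psi(p)<1+m$, this contradicts (iv).

So inclusion holds for every $e$. Lemma 5 with $E=U$ gives $\rho(\Omega)\le(4K+2)m$. Letting $m\downarrow2\varepsilon$ proves the first assertion.

Now let $f(0)\ge0$, and return to the original $u$. A largest ball in $\Omega$ touches $\partial\Omega$, and its radius is bounded below in terms of the character. Lemma 6 in this ball gives
$$\max\psi\ge c(f(0)+M)\ge c'\|f(u)\|_\infty .$$
This proves the second assertion. ∎

## 6. Proof of Theorem 3

**Setup.** For $p\in\partial\Omega$ and $0\le h\le r$ we have $d(p+h\nu(p))=h$. It follows that $\Omega=G+B_R$ and that
$$\Gamma:=\partial G=\{p+R\nu(p):p\in\partial\Omega\}.$$
At $p+R\nu(p)$, the set $G$ is touched by the exterior ball $B_R(p)$ and by the interior ball $B_{r-R}(p+r\nu(p))$. So $\Gamma$ is uniformly $C^{1,1}$, with inner normal $\nu(p)$ at that point.

By Lemma 6, $\min\psi\ge c(f(0)+M)$. Normalise so that $\min\psi=1$. Then Lemma 6 and (4) give $|f(u)|\le C$ and $c\le M\le C$. On $\{d\ge R/4\}$, Lemma 6 gives $u\ge c$, and (F2) bounds $u$ in $C^{1,s}$.

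Put $\varepsilon=\operatorname{osc}_\Gamma u$. It suffices to prove $\rho(\Omega)\le C\varepsilon$ for small $\varepsilon$.

**Step 1. $u$ increases across $\Gamma$.** Interpolation between $C^0$ and $C^{1,s}$ gives $[u]_\Gamma\le C\varepsilon^{s/(1+s)}$. For small $\varepsilon$, the proof of Theorem 2(b) therefore yields
$$\lambda_e(\Omega)\le\lambda_e(G)<(r-R)/4\quad\text{for all }e.$$

Let $q\in\Gamma$ have inner normal $\nu$. The reflection with $e=\nu$ and $\lambda=q\cdot\nu+(r-R)/2$ maps $q+(r-R)\nu\in G$ to $q\notin G$. Hence $\lambda\le\lambda_\nu(G)$, and so $-q\cdot\nu>(r-R)/4$.

Now take $e=-\nu$ and $\lambda=q\cdot e$. Lemmas 7 and 8, with $a=q$ and radius $R$, give $2\partial_\nu u(q)\ge\tau R^{2s}\ge c$. By the $C^{1,s}$ bound there are constants $\theta\in(0,1]$ and $h_0>0$ such that
$$u(q+h\nu)\ge u(q)+16\theta h\qquad(q\in\Gamma,\ 0\le h\le h_0). \tag{8}$$

**Step 2. Adjusting the subsolution.** Take a small $m>\varepsilon/\theta$ and apply Proposition 9 with $\delta=R/4$. On $\{d\ge R/4\}$ we have $w=u-m\zeta$, where $\zeta=S-\Lambda u-u^{1+\gamma}\ge1$ is bounded in $C^{1,s}$.

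Let $\chi_1$ be a smooth cutoff with values in $[0,1]$, equal to 1 on $\overline G$ and supported in $\{d\ge R/2\}$. Put
$$\hat w=w+m\chi_1(\zeta-\theta).$$
Then $\hat w\le u-\theta m$ on $\overline U$, with equality on $\overline G$. The correction is $O(m)$ in $C^{1,s}(\mathbb R^n)$, so $\mathcal L\hat w\le f(\hat w)+Cm$ in $U$. Thus Lemma 10 applies to $\hat w$, with $\theta m$ in place of $m$.

**Step 3. No boundary contact.** Suppose that boundary contact occurs at $y\in\partial U$, and write $Q=Q_{\lambda_*}$. We have $m/4\le d(y)\le m$. Write $y=p+d(y)\nu(p)$ with $p\in\partial\Omega$, and put
$$z=p+(R+m/8)\nu(p)\in G .$$
Then $|y-z|<R$. Since $Qy\notin G+B_R$, we have $|Qy-z|\ge R>|y-z|$, so $z\cdot e>\lambda_*$. Also $|Qy-Qz|<R$, so $Qz\notin G$.

As $\lambda$ decreases from $z\cdot e$ to $\lambda_*$, the point $Q_\lambda z$ therefore meets $\Gamma$. At that value of $\lambda$, (7) and (8) give
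$$\max_\Gamma u\ge\hat w(z)=u(z)-\theta m\ge\min_\Gamma u+\theta m .$$
This contradicts $\theta m>\varepsilon$.

So inclusion holds for every $e$, and Lemma 5 gives $\rho(\Omega)\le Cm$. Let $m\downarrow\varepsilon/\theta$. ∎
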